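# How flat must a stationary point be to induce a phase transition?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A criterion of Kastner, Schnetz and Schreiber says that exponentially many stationary points of a potential $V$ can induce a phase transition only if their Hessian determinant per degree of freedom tends to zero. It was derived to leading order for Morse functions, and it gives no information on models as simple as the nearest-neighbour XY model. We prove bounds on the entire nonanalytic part of the density of states, with no Morse assumption and no counting of stationary points. For uniformly analytic potentials of $N$ angles, this part is negligible unless there are configurations at which the derivative tensors of $V$ of *all* orders have norm $o(\sqrt N)$. Such configurations do not exist for any nontrivial, translation-invariant, absolutely summable analytic interaction. For XY models with any coupling matrix $J$ of bounded row sums, the part can matter only at zero energy, and it does so exactly when $\liminf N^{-1}\operatorname{tr}J^2=0$. For finite-range $\phi^4$ and $O(n)$ models we bound it by $(C\epsilon^\kappa)^N$ in energy windows of width $\epsilon$, with the optimal exponents $\kappa=1/2$ and $\kappa=n/2-2/3$.

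## 1. Introduction

The stationary points of a many-particle potential leave a trace in equilibrium statistical physics. Each nondegenerate one produces a nonanalytic term in the microcanonical density of states [2, 4]. Kastner [1] asks which of these terms can survive the thermodynamic limit. His answer, based on [3, 4], is that they cannot induce a phase transition if

1. the number of stationary points grows at most exponentially with the number $N$ of degrees of freedom, and
2. the stationary points are not *asymptotically flat*, meaning that $|\det\nabla^2V|^{1/N}$ stays away from zero.

This criterion locates the transitions of the mean-field XY and $k$-trigonometric models. It has two limitations. First, the argument treats only the leading term of each singularity, and the authors of [4] state that they do not give a full proof. Second, one zero eigenvalue of the Hessian is enough to violate condition 2. Nerattini, Kastner, Mehta and Casetti [5] found that the nearest-neighbour XY model has continuous families of stationary points, at energies that become dense. Degenerate stationary points have been analysed in particular cases [6], but we know of no bound on their total effect that is uniform in $N$.

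A related claim, that stationary points are necessary for a transition in short-range systems [7], is contradicted by the two-dimensional $\phi^4$ model [8]. Later work has turned to the topology and curvature of the energy shells [9, 10].

Here we return to the question of [1]. Our main result, Theorem 3, replaces the vanishing of a determinant by flatness to all orders in almost all directions, and it drops condition 1. As in [1], we treat finite systems first (Section 3) and then the large-$N$ limit (Section 4). Section 5 shows that the new criterion separates short-range from mean-field interactions. Section 6 explains where a transition comes from when the stationary points are harmless.

## 2. The microcanonical entropy and its singular part

Each of $N$ sites carries a spin $q_x\in M$. Here $M$ is a circle or sphere with its normalized measure, or the real line with Lebesgue measure. Let $\mu$ be the product measure, and put

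$$\Omega_N(v)=\int d\mu\,\delta(V-Nv),\qquad Z_N(z)=\int d\mu\,e^{-zV}.$$

We assume that $\Omega_N$ is a locally integrable function, as it is for every nonconstant analytic $V$ considered below. The configurational entropy is

$$s(v_0)=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac1N\ln\int_{v_0-\epsilon}^{v_0+\epsilon}\Omega_N(v)\,dv .$$

In [3, 4], $\Omega_N$ is split on the window $|v-v_0|\le\epsilon$ into a smooth part and a part containing the nonanalytic terms. The stationary points cannot induce a transition when the second part is exponentially smaller than $\Omega_N$. Under conditions 1 and 2, its growth rate is estimated there by $\frac12\ln\epsilon+\text{const}$.

For degenerate stationary points there is no list of nonanalytic terms to add up. We therefore specify the splitting through its smooth part. As in Theorem 1 of [1], we take this to be a polynomial of degree $O(N)$. Fix any $D\ge\dim M$, and define

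$$B_N(v_0,\epsilon)=\min_{\deg P\le DN}\int_{v_0-\epsilon}^{v_0+\epsilon}|\Omega_N-P|\,dv,$$

$$b(v_0,\epsilon)=\limsup_{N\to\infty}\frac1N\ln B_N(v_0,\epsilon),\qquad b(v_0)=\lim_{\epsilon\downarrow0}b(v_0,\epsilon).$$

The remainder $\Omega_N-P$ contains every nonanalyticity in the window, to all orders. Taking $P=0$ shows that $b\le s$. We call the stationary points *harmless* at $v_0$ if $b(v_0)<s(v_0)$. The restriction on the degree makes this a real condition: we shall see that it fails at the mean-field transitions discussed in [1].

Throughout, $C$ and $c$ are positive constants independent of $N$, and $0<\epsilon\le1$. We need two elementary tools. A polynomial of degree at most $p$ satisfies

$$\max_{|z|\le3}|P(z)|\le(p+1)^2\,7^p\int_{-1}^1|P(v)|\,dv. \tag{1}$$

Indeed, its $l$th Legendre coefficient is at most $(l+\frac12)\int_{-1}^1|P|$ in modulus. By Laplace's integral formula, the $l$th Legendre polynomial is bounded by $7^l$ on $|z|\le3$. The second tool gives lower bounds on $B_N$.

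**Lemma 1.** *Let $M$ be compact and $t\ge4\pi(D+1)/\epsilon$. Let $I$ be a finite union of intervals $[w_i-\epsilon/4,w_i+\epsilon/4]$. Then*

$$|Z_N(it)|\le N\sum_iB_N(w_i,\epsilon)+\mu\{V/N\notin I\}.$$

*Proof.* Put $Sf(v)=f(v+\pi/(Nt))$ and $R=[(1-S)/2]^{\lfloor DN\rfloor+1}$. The operator $R$ annihilates polynomials of degree at most $DN$. It is a signed average of shifts by at most $\epsilon/4$. Since $S$ reverses the sign of the Fourier transform at frequency $Nt$,

$$Z_N(it)=N\int e^{-itNv}R\Omega_N(v)\,dv.$$

The integral of $|R\Omega_N|$ over $|v-w_i|\le\epsilon/2$ is at most $B_N(w_i,\epsilon)$. Its integral over the rest of the line is at most $\int_{\mathbb R\setminus I}\Omega_N$. ∎

## 3. Degenerate stationary points and nonanalyticities of finite systems

For a Morse function of $N$ variables, $\Omega_N$ has $\lfloor(N-3)/2\rfloor$ derivatives, and each singular term carries a factor $|\det\nabla^2V|^{-1/2}$ [1, 4]. This description can break down completely.

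**Example 1.** Take the nearest-neighbour XY model $V=-\sum_{\langle xy\rangle}\cos(q_x-q_y)$ on a periodic box whose side is divisible by 4. The spin wave $q_x=\frac\pi2(x_1+\dots+x_d)$ is stationary, and its Hessian is the zero matrix [5].

Such points do change the order of the nonanalyticities, but only by a definite amount. Let $\Lambda\subset\mathbb Z^d$ have $N$ sites. Let $\mathcal R=-\mathcal R$ be a finite set of nonzero lattice vectors, and put $\partial\Lambda=\{x\in\Lambda:x+\mathcal R\not\subset\Lambda\}$. Consider

$$V=\sum_xu_x(q_x)+\sum_{\{x,y\}:\,y-x\in\mathcal R}w_{xy}(q_x,q_y)+W(q_{\partial\Lambda}).$$

Periodic boundary conditions are included through $W$. We treat two families.

- **Scalar spins.** $M=\mathbb R$ and $w_{xy}=\frac12J_{xy}(q_x-q_y)^2$ with $J_{xy}\ge0$. Also $u_x(q)\ge q^2-A$ and $W\ge0$. This includes the $\phi^4$ model. Set $\kappa=\frac12$.
- **$O(n)$ spins.** $M=S^{n-1}$ with $n\ge2$, and $w_{xy}=-J_{xy}\,q_x\cdot q_y$. The real functions $u_x$ and $W$ are arbitrary. Set $\kappa=\frac n2-\frac23$.

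We assume that $|J_{x,x+r}|\ge J>0$ for all bonds along one fixed extreme point $r$ of the convex hull of $\mathcal R$.

**Theorem 1.** *Let $k_N=\lfloor\kappa(N-2|\partial\Lambda|)-\frac32\rfloor\ge1$. Then $\Omega_N$ is $k_N$ times continuously differentiable. For $v,v_0$ in a fixed bounded interval, its Taylor polynomial $P$ of degree $k_N-1$ at $v_0$ satisfies*

$$|\Omega_N(v)-P(v)|\le C^N|v-v_0|^{k_N}.$$

*In particular, if $|\partial\Lambda|=o(N)$, then $b(v_0,\epsilon)\le\kappa\ln\epsilon+C$ at every energy.*

The proof uses a transfer operator at complex temperature, together with the $L^2$ decay of oscillatory integral operators. The latter idea is classical [11].

**Lemma 2.** *Let $\nu$ be a probability measure on $M$, and let*

$$F=G(q_{\partial\Lambda})\prod_xf_x(q_x)\prod_{\{x,y\}:\,y-x\in\mathcal R}g_{xy}(q_x,q_y),$$

*where every factor has modulus at most 1. Suppose that each kernel $g_{x,x+r}$ defines an operator of norm at most $\lambda\le1$ on $L^2(\nu)$. Then $|\int F\,d\nu^N|\le\lambda^{N-2|\partial\Lambda|}$.*

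*Proof.* Fix the spins in $\partial\Lambda$. Split the other sites into $p$ maximal chains $x,x+r,x+2r,\dots$. The last site of a chain is followed by a site of $\partial\Lambda$, so $p\le|\partial\Lambda|$. The chains therefore contain $m\ge N-2|\partial\Lambda|$ bonds.

Choose a linear function $\ell$ whose maximum on $\mathcal R$ is attained only at $r$. Order the chain bonds $(y_i-r,y_i)$, $1\le i\le m$, by increasing $\ell(y_i)$. Let $S_0$ consist of the first sites of the chains. Obtain $S_i$ from $S_{i-1}$ by replacing $y_i-r$ with $y_i$. Each $S_i$ has one site in each chain, and each site outside $\partial\Lambda$ belongs to some $S_i$.

Any other interacting pair of these sites can be labelled so that $0\le\ell(y-x)<\ell(r)$. After all steps with $\ell(y_i)\le\ell(y)$, both $x$ and $y$ have entered the set and neither has left. Hence every factor other than a chain bond depends only on the spins in a single $S_i$.

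The integral thus equals $\langle1,U_mK_m\cdots U_1K_1U_0\,1\rangle$ in $L^2(\nu^p)$. Each $U_i$ is multiplication by a function bounded by 1. Each $K_i$ applies a chain kernel to one coordinate, so $\|K_i\|\le\lambda$. Integration over the boundary spins completes the proof. ∎

*Proof of Theorem 1.* For $O(n)$ spins take $z=it$, and let $\nu$ be the uniform measure. By the Funk–Hecke formula, the kernel $e^{i\tau q\cdot q'}$ with $\tau>0$ has eigenvalues

$$i^l\,\Gamma(n/2)\,(2/\tau)^{n/2-1}\,\mathsf J_{l+n/2-1}(\tau),\qquad l=0,1,\dots$$

Landau [12] proved that the Bessel functions satisfy $|\mathsf J_\alpha(\tau)|\le0.7858\,\tau^{-1/3}$ for all $\alpha\ge0$ and $\tau>0$. We can therefore take $\lambda=\min(1,C|t|^{-\kappa})$.

For scalar spins take $z=1+it$, $d\nu=\pi^{-1/2}e^{-q^2}dq$ and $f_x=e^{q^2-A-zu_x}$. Then $Z_N(z)=(\sqrt\pi e^A)^N\int F\,d\nu^N$. Convolution with $e^{-zJ_{xy}q^2/2}$ has a Fourier multiplier of modulus at most $(2\pi/(|z|J_{xy}))^{1/2}$. The density of $\nu$ is at most 1, so this also bounds the norm of the kernel on $L^2(\nu)$. Again $\lambda=\min(1,C|t|^{-\kappa})$.

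With $\beta=0$ or $\beta=1$, respectively, Lemma 2 gives

$$|Z_N(\beta+it)|\le C^N(1+|t|)^{-\kappa(N-2|\partial\Lambda|)}.$$

We may therefore differentiate the inversion formula

$$\Omega_N(v)=\frac1{2\pi}\int e^{(\beta+it)Nv}Z_N(\beta+it)\,dt$$

$k_N$ times, and we obtain $|\Omega_N^{(k_N)}(v)|\le N^{k_N}e^{\beta Nv}C^N$. Taylor's theorem and $N^k/k!\le e^N$ give the claim. ∎

For the $\phi^4$ model we recover, up to a surface correction, the Morse order of differentiability. We also recover the estimate $\frac12\ln\epsilon$ of [3, 4], now for all couplings and with all higher-order terms included. For $O(n)$ spins the exponent is smaller by $1/6$ than the Morse value $(n-1)/2$. This loss is real.

**Theorem 2.** *The exponents in Theorem 1 are optimal.*

*(a) The periodic nearest-neighbour $\phi^4$ model satisfies $b(v_{\min},\epsilon)\ge\frac12\ln\epsilon-C$ at its ground state energy.*

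*(b) The $O(n)$ model $V=-\sum_{\langle xy\rangle}q_x\cdot q_y$ on the square lattice with periods $(2L,\pm2L)$ satisfies*

$$\sup_{v_0}b(v_0,\epsilon)\ge\Big(\frac n2-\frac23\Big)\ln\epsilon-C.$$

*Proof.* (a) On a cube of side $c\sqrt\epsilon$ around a uniform ground state, $V/N\le v_{\min}+\epsilon$. So $\Omega_N$ has integral at least $(c\sqrt\epsilon)^N/N$ over the right half of the window. It vanishes on the left half, where the optimal polynomial therefore has $\int|P|\le B_N$. By (1), $\int|P|\le C^NB_N$ on the right half. Hence $(1+C^N)B_N\ge(c\sqrt\epsilon)^N/N$.

(b) We use reflection positivity across diagonals, which survives at imaginary temperature. The lattice consists of $4L$ diagonal rows with $2L$ sites each, so $N=8L^2$. Label sites by $u=x_1-x_2\bmod 4L$. The transfer kernel between an even row $q$ and an odd row $q'$ is

$$T(q,q')=\prod_{u\text{ odd}}\exp\big[it\,q'_u\cdot(q_{u-1}+q_{u+1})\big].$$

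Let $G$ be the involution $q\mapsto-q$, acting on functions of an even row. Then $T^{\mathsf T}=T^*G$, and $G$ commutes with $TT^*$. Consequently

$$Z_N(it)=\operatorname{tr}(TT^{\mathsf T})^{2L}=\operatorname{tr}(TT^*)^{2L}\ge\|T\|^{4L}.$$

For $t\ge1$ put $\eta=c\,t^{-1/3}$, with $c$ small. Let $E_1$ be the set of unit vectors with $q^{(1)}>0$, $|q^{(2)}|\le\eta$ and $|q^{(i)}|\le\eta^{3/2}$ for $i\ge3$. Define $E_2$ by exchanging the first two components. Both sets have the same measure $\omega\ge c't^{-\kappa}$. For $q\in E_1$ and $q'\in E_2$,

$$q\cdot q'=q^{(2)}+q'^{(1)}+O(\eta^3).$$

Apply $T$ to $f(q')=\prod_u1_{E_2}(q'_u)\exp(-2it\,q_u'^{(1)})$. The integral factorizes over $u$. If $q\in E_1^{2L}$, the phase in each factor is constant up to $O(c^3)$, so $|Tf(q)|\ge(\omega/2)^{2L}$. Since $\|f\|^2=\omega^{2L}$ equals the measure of $E_1^{2L}$, we get $\|T\|\ge(\omega/2)^{2L}$. Thus $Z_N(it)\ge(\omega/2)^N$.

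Now apply Lemma 1 with $t=4\pi(D+1)/\epsilon$ and with $I$ covering the energy range $[-2,2]$. The number of windows does not depend on $N$, and the claim follows. ∎

## 4. Flatness to all orders and phase transitions in the large-$N$ limit

We now give up all lattice structure. Let $q\in(\mathbb R/2\pi\mathbb Z)^N$, and write $\mathcal S_\rho=\{q\in\mathbb C^N:\max_x|\operatorname{Im}q_x|<\rho\}$. Our only assumption is that the forces are uniformly analytic.

> **(A)** There are $\rho,K>0$, independent of $N$, such that $V$ extends holomorphically to $\mathcal S_\rho$ and $|\partial_xV|\le K$ there for every $x$.

This allows many-body, long-range and mean-field interactions. Let $\|\nabla^jV\|^2$ be the sum of the squares of all $N^j$ partial derivatives of order $j$. For a fixed energy $v_0$, define

$$F_N(j,\delta)=\big\{q:\ |V/N-v_0|\le\delta,\ \ \|\nabla^iV\|^2\le\delta N\text{ for }1\le i\le j\big\},$$

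$$s_j(v_0)=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\ln\mu\big(F_N(j,\delta)\big).$$

Thus $s_j$ is the entropy of configurations that are approximately stationary and flat to order $j$.

**Theorem 3.** *Under (A), $s_j(v_0)$ does not depend on $j\ge1$. Its common value $s_{\rm flat}(v_0)$ satisfies*

$$b(v_0)\le s_{\rm flat}(v_0).$$

*In particular, $b(v_0)=-\infty$ unless, along some sequence of system sizes, there are configurations with*

$$V/N\to v_0,\qquad N^{-1}\|\nabla^jV\|^2\to0\quad\text{for every }j\ge1. \tag{2}$$

Since $|\det\nabla^2V|^{2/N}\le N^{-1}\|\nabla^2V\|^2$, a sequence satisfying (2) has vanishing Hessian determinant per degree of freedom. But (2) demands much more. All but $o(N)$ eigenvalues of the Hessian must tend to zero, and the higher derivatives must vanish as well.

In one respect the hypotheses differ from those of [1]: condition (2) involves approximate stationary points, whereas condition 2 of the Introduction involves exact ones. This is natural, because a change of $V$ by $o(N)$ can create or remove exact stationary points without changing $s$.

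The proof has three steps. The first provides estimates that do not depend on the dimension. Let $L_j(q)$ be the Jacobian of the map $q\mapsto\nabla^jV(q)$ from $\mathbb R^N$ to $\mathbb R^{N^j}$. The squares of its singular values sum to $\|\nabla^{j+1}V(q)\|^2$.

**Lemma 3.** *On $\mathcal S_{\rho/2}$ we have $\sum_y|\partial_x\partial_yV|\le2K/\rho$. For each $j$ there is $A_j$, independent of $N$, such that for real $q,q'$*

$$\|L_j(q)\|_{\rm op}\le A_j,\qquad\|L_j(q)-L_j(q')\|_{\rm op}\le A_j\|q-q'\|_\infty .$$

*Proof.* Apply Cauchy's estimate to $\zeta\mapsto\partial_xV(q+\zeta a)$, where $|a_y|=1$ and the phases are chosen suitably. This gives the bound on row sums. The Hessian is symmetric, so its operator norm on $\mathcal S_{\rho/2}$ is also at most $2K/\rho$.

Let $G$ be a vector-valued holomorphic function with Euclidean norm $\|G\|\le1$ on $\mathcal S_\sigma$. Parseval's identity on the torus $\{(q_x+re^{i\theta_x})_x\}$ gives $r^2\sum_x\|\partial_xG(q)\|^2\le1$ for $q\in\mathcal S_{\sigma-r}$. Apply this $j-1$ times, starting from $G=(\nabla^2V)a$ with $a$ fixed. It follows that $\|L_j(q)a\|\le C\|a\|$ on $\mathcal S_{\rho/4}$. A further Cauchy estimate in the direction $q-q'$ gives the Lipschitz bound. ∎

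The second step shows that the singular part comes only from the region of small gradient. The flow used here is the standard one of Morse theory, which also appears in [7, 9]. We continue it to complex time, with bounds uniform in $N$.

**Lemma 4.** *There is $c=c(K,\rho)>0$ such that, for $0<\delta\le1$, $\tau_0=c\delta^2$ and $\epsilon\le\tau_0/2$,*

$$B_N(v_0,\epsilon)\le\mu\big\{|V/N-v_0|\le\epsilon,\ \|\nabla V\|^2\le2\delta N\big\}+e^{2N}(\epsilon/\tau_0)^{DN}.$$

*Proof.* Put $g=\sum_x(\partial_xV)^2$ and $X=N\nabla V/g$. Let $q$ be real with $g(q)\ge\delta N$. By Lemma 3 there is $c_1=c_1(K,\rho)\le\rho/2$ such that

$$|g(z)-g(q)|\le\delta N/2\quad\text{on the polydisc }\|z-q\|_\infty<c_1\delta. \tag{3}$$

On this polydisc $X$ is holomorphic, $\|X\|_\infty\le2K/\delta$, and

$$|\operatorname{div}X|=\Big|\frac{N\operatorname{tr}\nabla^2V}{g}-\frac{2N\,\nabla V\cdot(\nabla^2V)\nabla V}{g^2}\Big|\le\frac{CN}{\delta^2}.$$

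For small enough $c$, the flow $\varphi_\tau(q)$ of $X$ is therefore holomorphic in a neighbourhood of $|\tau|\le\tau_0$ and stays in the polydisc. It satisfies $V(\varphi_\tau q)=V(q)+N\tau$. Its Jacobian

$$\mathcal J_\tau(q)=\exp\int_0^\tau\operatorname{div}X(\varphi_{\tau'}q)\,d\tau'$$

obeys $e^{-N}\le|\mathcal J_\tau|\le e^N$ for $|\tau|\le\tau_0$.

Let $\Sigma=\{V=Nv_0,\ g\ge\delta N\}$, equipped with the measure $d\sigma=\delta(V-Nv_0)\,d\mu$. The map $(q,\tau)\mapsto\varphi_\tau(q)$ is injective on $\Sigma\times[-\tau_0,\tau_0]$. Its image, a tube $\mathcal T$, contributes to $\Omega_N(v_0+\tau)$ exactly

$$A(\tau)=\int_\Sigma\mathcal J_\tau(q)\,d\sigma(q).$$

This function is holomorphic in $\tau$. From $\mu(\mathcal T)\le1$ we get $2\tau_0e^{-N}\sigma(\Sigma)\le1$. Hence $|A(\tau)|\le e^{2N}/(2\tau_0)$ for complex $|\tau|\le\tau_0$. By Cauchy's estimates, the Taylor polynomial of $A$ of degree $\lfloor DN\rfloor$ has $L^1$ error at most $e^{2N}(\epsilon/\tau_0)^{DN}$ on $[-\epsilon,\epsilon]$.

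Finally, let $q$ lie in the energy window and satisfy $g(q)>2\delta N$. Flowing from $q$ to the level $Nv_0$ keeps $g\ge\delta N$, by (3). So $q\in\mathcal T$. The part of the window outside $\mathcal T$ is therefore contained in the set in the statement. ∎

The third step shows that a derivative can be small on a sizeable set only if the next derivative is small too.

**Lemma 5.** *For each $j\ge1$ and $\gamma>0$ there are $C,c>0$ such that, for all $N$ and $0<\delta\le1$,*

$$\mu\big\{\|\nabla^jV\|^2\le\delta N,\ \ \|\nabla^{j+1}V\|^2\ge\gamma N\big\}\le C^N\delta^{cN}.$$

*Proof.* Put $a=\sqrt{\gamma/2}$. Cover the torus by $C^N$ cubes of side $\eta=a/(2A_j)$. Consider a cube that contains a point $q^*$ of the set.

The $N$ singular values of $L_j(q^*)$ are at most $A_j$, and their squares sum to at least $\gamma N$. So at least $r=\lceil\gamma N/(2A_j^2)\rceil$ of them are at least $a$. Let $E\subset\mathbb R^N$ be spanned by $r$ corresponding singular vectors. For $q,q'$ in the cube with $q-q'\in E$, Lemma 3 gives

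$$\|\nabla^jV(q)-\nabla^jV(q')\|\ge(a-A_j\eta)\|q-q'\|=\tfrac a2\|q-q'\|.$$

Within the cube, every slice of the set parallel to $E$ thus has diameter at most $4\sqrt{\delta N}/a$. The projection of the cube onto $E^\perp$ has diameter at most $\eta\sqrt N$.

A ball of radius $R\sqrt N$ in dimension $p$ has volume $R^p(\pi N)^{p/2}/\Gamma(p/2+1)\le R^pe^{\pi N}$. By Fubini's theorem, the set has volume at most $(4\sqrt\delta/a)^r\eta^{N-r}e^{2\pi N}$ in this cube. Summing over the cubes proves the lemma. ∎

*Proof of Theorem 3.* In Lemma 4, let first $N\to\infty$, then $\epsilon\to0$, and then $\delta\to0$. This gives $b(v_0)\le s_1(v_0)$.

For $\delta\le\gamma\le1$, the set $F_N(j,\delta)$ lies in the union of $F_N(j+1,\gamma)$ and the set of Lemma 5. The growth rate of the latter tends to $-\infty$ as $\delta\to0$. Letting $\gamma\to0$ afterwards gives $s_j\le s_{j+1}$. The reverse inequality is immediate.

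If $s_{\rm flat}(v_0)>-\infty$, then for each $j$ the set $F_N(j,1/j)$ is nonempty for infinitely many $N$. A diagonal choice yields (2). ∎

## 5. Short-range and mean-field interactions

Theorem 3 can be applied without finding a single stationary point. We begin with short-range systems, in the wide sense of absolute summability.

**Theorem 4.** *Let $V=\sum_{X\subset\Lambda}\Phi_X(q_X)$ for angles on growing cubes $\Lambda\subset\mathbb Z^d$. Suppose that the interaction is translation invariant, that every $\Phi_X$ is holomorphic on a strip of fixed width, and that*

$$\sum_{X\ni0}\sup_{\rm strip}|\Phi_X|<\infty .$$

*If the force $f=\sum_{X\ni0}\partial_0\Phi_X$ is not identically zero, then $b(v_0)=-\infty$ for every $v_0$.*

*Proof.* Cauchy's estimate gives (A) on a narrower strip. It also shows that each partial derivative $\partial^\alpha f$ is a uniformly convergent series. Each is therefore continuous on the compact space $(\mathbb R/2\pi\mathbb Z)^{\mathbb Z^d}$.

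Suppose that all $\partial^\alpha f$, including $f$ itself, vanish at some configuration. By analyticity, $f$ then vanishes at every configuration that differs from it at finitely many sites. These are dense, so $f\equiv0$, contrary to assumption. By compactness there are a finite set $\mathcal A$ of multi-indices and $c>0$ such that $\max_{\alpha\in\mathcal A}|\partial^\alpha f|\ge2c$ everywhere.

Extend a configuration on $\Lambda$ arbitrarily to $\mathbb Z^d$. Let $x$ be farther than a suitable fixed distance from the boundary. By summability, the corresponding derivatives of $\partial_xV$ differ from the translates of $\partial^\alpha f$, $\alpha\in\mathcal A$, by at most $c$. With $j=1+\max_{\alpha\in\mathcal A}|\alpha|$, it follows that

$$\sum_{i=1}^j\|\nabla^iV\|^2\ge c^2\big(N-o(N)\big)$$

at every configuration. This excludes (2). ∎

Mean-field systems behave differently. The next theorem also shows that the inequality in Theorem 3 can be an equality with both sides finite.

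**Theorem 5.** *Let $M$ be compact. Suppose that, for some $\beta_0>0$,*

$$\int d\mu\,\cosh\big[\beta_0(V-Nv_0)\big]\le e^{o(N)}. \tag{4}$$

*Then $b(v_0)=s(v_0)=0$.*

*Proof.* Shift the energy so that $v_0=0$. By (4), $|Z_N(z)|\le e^{o(N)}$ for $|\operatorname{Re}z|\le\beta_0$. By Markov's inequality, $\mu\{|V|>\epsilon N/4\}\le e^{-\beta_0\epsilon N/4+o(N)}$.

Suppose that $b(0,\epsilon)<0$, and put $T=4\pi(D+1)/\epsilon$. Lemma 1, with a single window, gives $|Z_N(it)|\le e^{-cN}$ for $T\le t\le T+1$ and large $N$.

Consider the rectangle $|\operatorname{Re}z|<\beta_0$, $|\operatorname{Im}z|<T+2$, with the slit $i[T,T+1]$ removed. The slit has harmonic measure $\omega>0$ at the origin, and $\omega$ does not depend on $N$. Since $\ln|Z_N|$ is subharmonic,

$$0=\ln Z_N(0)\le-c\,\omega N+o(N),$$

which is impossible. Hence $b(0,\epsilon)\ge0$ for every $\epsilon$. On the other hand, $b\le s\le0$. ∎

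In both examples below we write $\sigma_x=(\cos q_x,\sin q_x)$, and we use

$$\int d\mu\,e^{\xi\cdot\sigma_x}\le e^{|\xi|^2/2}=\mathbb E\,e^{\xi\cdot g}, \tag{5}$$

where $g$ is a standard Gaussian vector in $\mathbb R^2$.

**Example 2 (the $k$-trigonometric model).** The test case of [1] is $V=N\Delta(1-\operatorname{Re}m^k)$, with $m=N^{-1}\sum_xe^{iq_x}$. It satisfies (A), and differentiation gives

$$\operatorname{tr}\nabla^2V=k(N\Delta-V)+O(1).$$

Since $\|\nabla^2V\|^2\ge(\operatorname{tr}\nabla^2V)^2/N$, condition (2) fails for $v_0\ne\Delta$, and $b(v_0)=-\infty$ there. For $k=1$, Theorem 4 covers $v_0=\Delta$ as well.

For $k\ge2$ we have $|V-N\Delta|\le N\Delta|m|^2$. Gaussian linearization and (5) give

$$\int d\mu\,e^{N|m|^2/4}=\mathbb E\int d\mu\,e^{(2N)^{-1/2}g\cdot\sum_x\sigma_x}\le\mathbb E\,e^{|g|^2/4}=2 .$$

So (4) holds, and $b(\Delta)=s(\Delta)$. The singular part matters exactly for $k\ge2$ and exactly at the transition energy. This puts the picture drawn in [1] on a rigorous footing.

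**Example 3 (XY models with arbitrary couplings).** Let $V=-\sum_{x<y}J_{xy}\cos(q_x-q_y)$. Here $J\neq0$ is symmetric with zero diagonal, and $\max_x\sum_y|J_{xy}|\le1$. Then (A) holds, and

$$b(v_0)=-\infty\quad(v_0\ne0),\qquad b(0)=\begin{cases}-\infty&\text{if }\liminf N^{-1}\operatorname{tr}J^2>0,\\ s(0)=0&\text{otherwise.}\end{cases}$$

The first statement follows from $\operatorname{tr}\nabla^2V=-2V$, as in Example 2. For $x\ne y$ we have $(\partial_x\partial_yV)^2+(\partial_x^2\partial_yV)^2=J_{xy}^2$. Hence $\|\nabla^2V\|^2+\|\nabla^3V\|^2\ge\operatorname{tr}J^2$, and Theorem 3 gives the first case at $v_0=0$.

For the second case we use the decoupling argument of [13]. If $A$ is a uniformly random set of sites, then

$$V=-2\,\mathbb E_A\sum_{x\in A,\,y\notin A}J_{xy}\,\sigma_x\cdot\sigma_y.$$

Apply Jensen's inequality. Then use (5) to replace the spins by Gaussians, first in $A$ and then in its complement. If $a_i\le1$ are the singular values of the block $J_{A,A^c}$, this gives

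$$\int d\mu\,e^{\pm V/4}\le\mathbb E_A\prod_i\big(1-a_i^2/4\big)^{-1}\le e^{\operatorname{tr}J^2/2}.$$

Theorem 5 now applies along any subsequence with $\operatorname{tr}J^2=o(N)$.

The condition $\operatorname{tr}J^2=o(N)$ is the mean-field condition of Basak and Mukherjee [14]. For normalized couplings proportional to $|x-y|^{-\alpha}$ on a periodic box, it holds precisely when $\alpha\le d$.

## 6. Phase transitions with harmless stationary points?

Harmless stationary points do not exclude a phase transition. The three-dimensional XY model has one, although Theorems 1 and 4 apply to it at every energy. In such a case the transition is carried by the polynomial part, through the mechanism of Yang and Lee [15].

Assume that $s$ is finite and continuous near $v_0$, and that

$$\lim_{N\to\infty}\frac1N\ln\int_I\Omega_N\,dv=\sup_Is \tag{6}$$

for all open intervals $I$ in a neighbourhood of $v_0$. This is the usual form of the thermodynamic limit [16].

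**Proposition.** *Let $b(v_0)<s(v_0)$. For small $\epsilon$, let $P_N$ be real polynomials attaining $B_N(v_0,\epsilon)$. Then (6) holds inside the window with $P_N$ in place of $\Omega_N$. If $s$ is not analytic at $v_0$, every complex disc around $v_0$ contains a zero of $P_N$ for all large $N$.*

*Proof.* Choose $\epsilon$ so small that $b(v_0,\epsilon)$ lies below the minimum of $s$ on the window. The first claim follows at once.

On the window, $\int|P_N|\le2\int\Omega_N\le C^N$. By (1), $|P_N|\le C^N$ on the disc $|z-v_0|\le\epsilon$. Suppose that, along a subsequence, $P_N$ has no zero in a smaller disc around $v_0$. By the first claim, $P_N$ is then positive on the real diameter for large $N$.

The holomorphic roots $P_N^{1/N}$ that are positive on this diameter are uniformly bounded. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $h$. The first claim gives $\sup_Ih=\exp\sup_Is$ for every interval $I$ compactly contained in the diameter. So $h=e^s$ there, and $s$ is analytic at $v_0$. ∎

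In [3, 4] the smooth part was assumed to have an analytic limit. For the splitting used here, this fails at every transition of the models in Theorems 1 and 4 at which the entropy has the regularity assumed above. The separation between transitions and stationary points found in [8] for one model is thus the general situation in these classes.

## 7. Conclusions and outlook

### 7.1. Conclusions

1. For uniformly analytic potentials of angles, the singular part of the density of states is bounded by the entropy of configurations that are flat to all orders. No Morse property and no bound on the number of stationary points is needed.
2. For nontrivial translation-invariant summable analytic interactions there are no such configurations. Their stationary points are harmless however degenerate they are.
3. For XY models with bounded row sums, the singular part matters only at zero energy, and there exactly in the mean-field regime.
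4. For finite-range $\phi^4$ and $O(n)$ models, the density of states has $\kappa N-o(N)$ derivatives, with the optimal uniform exponents $\kappa=1/2$ and $\kappa=n/2-2/3$.
5. Where the stationary points are harmless, a phase transition requires complex zeros of the polynomial part to approach the transition energy.

### 7.2. Outlook

We have not determined when $b=s_{\rm flat}$ in general, since the contributions of different flat regions might cancel. Optimality of the $O(n)$ exponent is proved here on the square lattice, and it remains open on the cubic lattice. Theorem 3 also does not cover particles with singular repulsive cores, whose forces violate (A). An extension to that case would be needed for applications to glasses and proteins.
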